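\documentclass[a4paper]{article}
\title{\bf Optimal Hessian estimates for transport maps\\ on Gaussian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\Id{\textup{Id}}
\def\Ent{\textup{Ent}}
\def\Tr{\textup{Tr}}
\def\dv{\textup{div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\def\fin{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We bound the Hessian of the optimal transport potential between two measures on a
Gaussian space, independently of the dimension, by the logarithmic Sobolev deficit of
the source and the entropy of the target. No derivative of the target density is
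involved. For uniformly log-concave targets the bound is in $L^2$, with the best
constant. For log-concave targets it is in $L^2/\log^2L$, and beyond log-concavity only
$L^1$ remains. Each of these three growth rates is optimal. The first two estimates pass
to the Wiener space.
\end{abstract}

\vskip 6mm

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $T(x)=x+\nabla\varphi(x)$
be the optimal transport map from a probability measure $\mu=e^{-V}\gamma$ to a
probability measure $\nu=e^{-W}\gamma$. In order to differentiate $T$ on the Wiener space,
one needs bounds on the Hilbert--Schmidt norm $\|\nabla^2\varphi\|_{HS}$ in which $d$ does
not appear. We write $\Ent(\cdot\,|\,\cdot)$ for the relative entropy, and
\[
\Ent(\mu)=\Ent(\mu|\gamma),\qquad
I(\mu)=4\int|\nabla e^{-V/2}|^2d\gamma=\int|\nabla V|^2d\mu .
\]
The functions $V$ and $W$ may take the value $+\infty$. The usual assumption on the target
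is that, for some $c\geq0$,
\begin{equation}\label{conv}
x\mapsto W(x)+\frac c2|x|^2\quad\hbox{is convex}.
\end{equation}

For $\mu=\gamma$ and $c=0$, Feyel and \"Ust\"unel \cite{FU2} bounded
$\int\|\nabla^2\varphi\|_{HS}^2d\mu$ by $2\Ent(\nu)$. For $\nu=\gamma$, Kolesnikov
\cite{K1} bounded it by $I(\mu)-2\Ent(\mu)$ (see also \cite{BK}); for other targets he
needed a two-sided bound on $\nabla^2W$. Fang and Nolot \cite{FN} replaced the upper bound
by an integral condition. Their main theorem states that, for $c\in[0,1[$,
\begin{equation}\label{FN}
\begin{split}
\frac{1-c}2\int\|\nabla^2\varphi\|_{HS}^2\,d\mu\leq{}& I(\mu)-2\Ent(\mu)+2\Ent(\nu)\\
&-I(\nu)+\frac2{1-c}\int\|\nabla^2W\|_{HS}^2\,d\nu .
\end{split}
\end{equation}
Later, \"Ust\"unel \cite{U} treated the source $\mu=\gamma$ under the conditions $c<1$ and
$I(\nu)<+\infty$.

We will show that the second line of \eqref{FN} can be deleted and the constant on the
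left doubled. Set
\[
\cD=\cD(\mu,\nu)=I(\mu)-2\Ent(\mu)+2\Ent(\nu).
\]
By the logarithmic Sobolev inequality, $\cD\geq2\Ent(\nu)$.

\begin{theorem}\label{thA}
Suppose that $I(\mu)<+\infty$, $\Ent(\nu)<+\infty$, and that \eqref{conv} holds with
$c\in[0,1[$. Then $\nabla^2\varphi$ exists as a Sobolev derivative with respect to $\mu$,
and
\begin{equation}\label{main}
(1-c)\int\|\nabla^2\varphi\|_{HS}^2\,d\mu\leq I(\mu)-2\Ent(\mu)+2\Ent(\nu).
\end{equation}
For each $c$, the constant $1-c$ is the best possible.
\end{theorem}

For instance, $\nu$ may be $\gamma$ conditioned on a convex body, in which case
$I(\nu)=+\infty$. Let us check that \eqref{main} contains \eqref{FN}. Let $a$ be the
barycenter of $\nu$. Centering $\nu$ does not change $\nabla^2\varphi$ and lowers
$2\Ent(\nu)$ by $|a|^2$, so \eqref{main} holds with $\cD-|a|^2$ on the right. Since
$\int\nabla W\,d\nu=-a$, the Poincar\'e inequality for $\nu$ gives
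\[
-|a|^2\leq-I(\nu)+\frac1{1-c}\int\|\nabla^2W\|_{HS}^2\,d\nu .
\]
This is \eqref{FN} with both of its $c$-dependent constants improved by a factor $2$.

Both inequalities degenerate at $c=1$, where \eqref{conv} only says that $\nu$ is
log-concave. Our second result covers this case.

\begin{theorem}\label{thB}
Suppose that $I(\mu)<+\infty$, $\Ent(\nu)<+\infty$, and that $\nu$ is log-concave. Then
$\nabla^2\varphi$ exists as a Sobolev derivative with respect to $\mu$, and for a universal
constant $C$,
\begin{equation}\label{end}
\int\frac{\|\nabla^2\varphi\|_{HS}^2}{\log^2(e+\|\nabla^2\varphi\|_{HS})}\,d\mu
\leq C\,\bigl(1+\Ent(\nu)\bigr)\,\cD .
\end{equation}
\end{theorem}

In particular there is a dimension free bound in $L^p(\mu)$ for every $p<2$. For smooth
$V$ and $W$, an $L^1$ bound holds without any convexity; see \eqref{L1}. The growth rates
obtained are thus
\[
\Psi_c(r)=r^2\ \ (c<1),\qquad \Psi_1(r)=\frac{r^2}{\log^2(e+r)},\qquad
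\Psi_c(r)=r\ \ (c>1).
\]
None of them can be improved, even if $\nu$ has finite Fisher information.

\begin{theorem}\label{thC}
Let $c\geq0$, and let $\Theta\geq0$ be a Borel function with
$\Theta(r)/\Psi_c(r)\ra+\infty$ as $r\ra+\infty$.

{\rm(i)} If $c\leq1$, there are $\mu,\nu$ on $\R^2$ satisfying \eqref{conv} and
$I(\mu)+I(\nu)<+\infty$, such that $\int\Theta(\|\nabla^2\varphi\|_{HS})\,d\mu=+\infty$.

{\rm(ii)} If $c>1$, there is a family of pairs $\mu,\nu$ on $\R$ satisfying \eqref{conv},
on which $I(\mu)+I(\nu)+\int(W'')^2d\nu$ is bounded and $\int\Theta(|\varphi''|)\,d\mu$ is
unbounded.
\end{theorem}

The proofs borrow several ideas. The twice differentiated Monge--Amp\`ere equation and its
diffusion operator are used as in Kolesnikov \cite{K1,K2}; the remark that both marginals
can be reweighted without changing the map is also used in \cite{K2}. \"Ust\"unel \cite{U}
computes the $L^2$ norm of the divergence of $(\Id+\nabla^2\varphi)^{-1}-\Id$, and our
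test field is a spectral truncation of his. Chen and Klartag \cite{CK} test the equation
for moment measures against the Hessian and exploit the symmetry of the third derivatives.
What we add is the truncation, which eliminates the derivatives of $W$, and a localization
argument for $c=1$. Recent dimension free Lipschitz bounds such as \cite{G1,G2} are
pointwise, but need pointwise assumptions on the source.

\vskip 2mm
Section 1 fixes the notation and recalls two entropy relations. In section 2, we prove
\eqref{main} and \eqref{end} for regular measures, then remove the regularity, and finally
construct the examples. Section 3 is devoted to the Wiener space. Two elementary lemmas
are postponed to the appendix.

\section{Optimal transport maps and entropy}

We write $\mu=\rho\,dx=e^{-f}dx$ and $\nu=e^{-g}dx$, so that $\nabla f=x+\nabla V$. Condition
\eqref{conv} reads $\nabla^2g\geq(1-c)\,\Id$. We put $T=\nabla\Phi$ with $\Phi$ convex, and
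\[
A=\nabla^2\Phi=\Id+\nabla^2\varphi,\qquad \eta=\nabla f-T=\nabla V-\nabla\varphi .
\]
Let $\ell(\la)=\la-1-\log\la\geq0$. For a positive definite matrix $M$, we denote by
$\ell(M)=-\log\det_2M$ the sum of the values of $\ell$ at the eigenvalues of $M$.

If $I(\mu)<+\infty$, then $\mu$ has finite entropy and finite second moment, and
$\sqrt\rho\in W^{1,2}(\R^d)$. Following \cite{K1,BK}, we say that $A\in L^1(\mu)$ is the
Sobolev derivative of $T$ with respect to $\mu$ if
\begin{equation}\label{sob}
\int\psi A_{ij}\,d\mu=-\int T_i\,\partial_j(\psi\rho)\,dx,\qquad \psi\in C_c^\infty(\R^d).
\end{equation}
This is the meaning of $\nabla^2\varphi=A-\Id$ in Theorems \ref{thA} and \ref{thB}.

We use two results of regularity theory. First, if $f,g\in C^\infty(\R^d)$, then $T$ is a
smooth diffeomorphism of $\R^d$ (see \cite{CF}), so that $A$ is positive definite and
\begin{equation}\label{MA}
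f=g(T)-\log\det A .
\end{equation}
Second, if moreover $\nabla^2f\leq a_2\Id$ and $\nabla^2g\geq a_1\Id$ with $a_1,a_2>0$, then
$A\leq\sqrt{a_2/a_1}\,\Id$. This is Caffarelli's contraction theorem \cite{Ca}, in the form
given in \cite[Theorem 2.2]{K3}.

The pair $(\mu,\nu)$ will be called {\it regular} if
\begin{itemize}
\item $f$ is smooth, $\nabla^2f$ is bounded from above, and
$|x|^2+|\nabla f|^2+\|\nabla^2f\|_{HS}\in L^1(\mu)$;
\item $g$ is smooth, and $\nabla^2g$ lies between two positive multiples of $\Id$.
\end{itemize}
For a regular pair, $A$ is smooth and bounded.

The next two lemmas are known; see \cite{Co}, \cite[section 4]{K1} and
\cite[Proposition 2.4]{BK}. Both rest on the following remark. Let $u$ be smooth, and let
$R$ be a smooth vector field with $\dv R\geq0$ and $R,\nabla u\in L^2(e^{-u}dx)$, where
$e^{-u}dx$ is a probability measure. Then cut-off and monotone convergence give
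\begin{equation}\label{ibp}
\int\dv R\ e^{-u}dx=\int\langle\nabla u,R\rangle\,e^{-u}dx .
\end{equation}

\begin{lemma}\label{lem1}
If $f,g$ are smooth and $I(\mu)+\Ent(\nu)<+\infty$, then
\begin{equation}\label{ident}
\int\bigl(|\eta|^2+2\ell(A)\bigr)\,d\mu=\cD .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Equation \eqref{MA} can be written
$\log\det A=W(T)-V+\langle x,\nabla\varphi\rangle+\frac12|\nabla\varphi|^2$. Applying
\eqref{ibp} to $R=T$ and to $R=x$, we have
$\int(\Tr A-d)\,d\mu=\int\langle x+\nabla V,\nabla\varphi\rangle\,d\mu$. Hence
\[
\int\ell(A)\,d\mu=\Ent(\nu)-\Ent(\mu)
+\int\Bigl(\langle\nabla V,\nabla\varphi\rangle-\frac12|\nabla\varphi|^2\Bigr)d\mu ,
\]
and the last integrand equals $\frac12|\nabla V|^2-\frac12|\eta|^2$. \fin

\begin{lemma}\label{lem2}
Let $(\mu,\nu_2)$ be a regular pair. Let $\nu_1$ have a smooth positive density, a finite
second moment, and $\Ent(\nu_1|\nu_2)<+\infty$. Let $A_i$ be the derivative of the optimal
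map $T_i$ from $\mu$ to $\nu_i$. Then
\[
\int\ell\bigl(A_2^{-1/2}A_1A_2^{-1/2}\bigr)\,d\mu\leq\Ent(\nu_1|\nu_2).
\]
\end{lemma}

\noindent{\bf Proof.} Let $M=A_2^{-1/2}A_1A_2^{-1/2}$ and $\nu_i=e^{-g_i}dx$. By \eqref{MA},
$g_1(T_1)=g_2(T_2)+\log\det M$. As $g_2$ is convex,
\begin{align*}
\Ent(\nu_1|\nu_2)&=\int\bigl(g_2(T_1)-g_2(T_2)-\log\det M\bigr)d\mu\\
&\geq\int\bigl(\langle\nabla g_2(T_2),T_1-T_2\rangle-\log\det M\bigr)d\mu .
\end{align*}
The field $R=T_1\circ T_2^{-1}$ satisfies $(\dv R)\circ T_2=\Tr M\geq0$. By \eqref{ibp} for
$\nu_2$, the scalar product has the same integral as $\Tr M-d$. \fin

\vskip 2mm
Denote by $\la_1,\dots,\la_d$ the eigenvalues of $A$, and set
\[
s=\Bigl(\sum_i(\la_i-4)_+^2\Bigr)^{1/2}.
\]
By Lemma \ref{scalar}, with $\kappa=1/4$,
\begin{equation}\label{s}
s^2\leq\|A-\Id\|_{HS}^2\leq s^2+8\ell(A),\qquad s\leq2\ell(A).
\end{equation}
Under the sole hypotheses of Lemma \ref{lem1}, it follows that
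\begin{equation}\label{L1}
\int\|\nabla^2\varphi\|_{HS}\,d\mu\leq\cD+2\sqrt{\cD}.
\end{equation}

\section{Sobolev estimates for optimal transport maps}

\subsection{A priori estimates for uniformly log-concave targets}

Let $(\mu,\nu)$ be a regular pair with $\nabla^2g\geq\kappa\,\Id$, $\kappa\geq0$. Identity
\eqref{ident} already controls the eigenvalues of moderate size. We will bound the large
ones by $\int|\eta|^2d\mu$.

Sums involving the third derivatives $\Phi_{ijk}$ are written, at each point, in an
orthonormal basis which diagonalizes $A$ at that point. For a smooth function $F$ on
$]0,+\infty[$, let $F[a,b]=(F(a)-F(b))/(a-b)$ and $F[a,a]=F'(a)$. The Daleckii--Krein
formula \cite[Theorem V.3.3]{Bh} reads
\begin{equation}\label{DK}
\partial_k\bigl(F(A)\bigr)_{ij}=F[\la_i,\la_j]\,\Phi_{ijk}.
\end{equation}

Differentiating \eqref{MA} twice, we get
\begin{equation}\label{MA2}
\nabla^2f=A\,\nabla^2g(T)\,A+Q-LA,
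\end{equation}
where $Q_{ij}=\Tr(A^{-1}\partial_iA\,A^{-1}\partial_jA)$, and where
$Lv=\Tr(A^{-1}\nabla^2v)-\langle\nabla g(T),\nabla v\rangle$ acts on each entry of $A$.
Differentiating \eqref{MA} once shows that $Lv=e^f\dv(e^{-f}A^{-1}\nabla v)$. Hence
$\int u\,Lv\,d\mu=-\int\langle A^{-1}\nabla u,\nabla v\rangle d\mu$ for $u\in C_c^\infty(\R^d)$.
Set
\[
q=\Tr\,Q=\sum_{i,j,k}\frac{\Phi_{ijk}^2}{\la_j\la_k}.
\]
Since $A$ is bounded, $\|\nabla A\|_{HS}\leq C_0\sqrt q$. Here $C_0$ denotes constants
which may depend on the pair and on the test functions.

Let $\chi\in C_c^\infty(\R^d)$ be radially nonincreasing, with $0\leq\chi\leq1$ and $\chi=1$
near $0$, and put $\chi_r=\chi(T/r)$. Then $\chi_r$ has compact support, $\chi_r\uparrow1$,
and $|A^{-1}\nabla\chi_r|+|\nabla\chi_r|\leq C_0/r$. Let $K\geq0$ be smooth, bounded and
nondecreasing. We multiply \eqref{MA2} by $\chi_r^2K(A)$, take the trace and integrate. By
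\eqref{DK},
\begin{equation}\label{test}
\begin{split}
\int\chi_r^2\,\Tr\bigl(K(A)\nabla^2f\bigr)d\mu
={}&\int\chi_r^2\,\Tr\bigl(AK(A)A\,\nabla^2g(T)\bigr)d\mu+\ee_r\\
&+\int\chi_r^2\sum_{i,j,k}\Bigl(\frac{K(\la_i)}{\la_j\la_k}
+\frac{K[\la_i,\la_j]}{\la_k}\Bigr)\Phi_{ijk}^2\,d\mu ,
\end{split}
\end{equation}
where $|\ee_r|\leq C_0r^{-1}(\int\chi_r^2q\,d\mu)^{1/2}$. Both integrands on the right are
nonnegative. The choice $K=1$ shows that $q\in L^1(\mu)$. Therefore $\ee_r\ra0$ for every
$K$, and
\begin{equation}\label{low}
\begin{split}
\int\Tr\bigl(K(A)\nabla^2f\bigr)d\mu\geq{}&\kappa\int\sum_i\la_i^2K(\la_i)\,d\mu\\
&+\int\sum_{i,j,k}\Bigl(\frac{K(\la_i)}{\la_j\la_k}
+\frac{K[\la_i,\la_j]}{\la_k}\Bigr)\Phi_{ijk}^2\,d\mu .
\end{split}
\end{equation}

\begin{proposition}\label{key}
For every $\tau>0$,
\begin{equation}\label{keyeq}
\int|\eta|^2d\mu\geq\int\sum_i\bigl[\kappa(\la_i^2-\tau^2)_+-2(\la_i-\tau)_+\bigr]d\mu
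+\int\cR_\tau\,d\mu,
\end{equation}
where $\displaystyle
\cR_\tau=\sum_{i,j,k}\Bigl(1-\frac{\tau^2}{\la_i^2}\Bigr)_+\frac{\Phi_{ijk}^2}{\la_j\la_k}$.
\end{proposition}

\noindent{\bf Proof.} Let $h:\,]0,+\infty[\,\ra[0,1]$ be smooth, with bounded derivative,
such that $h$ is nonincreasing and $\la h(\la)$ is nondecreasing. Put
\[
G=1-h,\qquad K=1-h^2=2G-G^2 .
\]
For a smooth compactly supported vector field $X$, let
$\delta X=\langle\nabla f,X\rangle-\dv X$. Integration by parts gives
$\int v\,\delta X\,d\mu=\int\langle\nabla v,X\rangle d\mu$ and
\[
\int(\delta X)^2d\mu
=\int\Bigl(\langle\nabla^2f\,X,X\rangle+\sum_{i,k}\partial_kX_i\,\partial_iX_k\Bigr)d\mu .
\]
Let $(e_j)$ be the canonical basis and $X^j=\chi_rG(A)e_j$. We integrate the inequality
$|\eta|^2\geq\sum_j\bigl(2\eta_j\,\delta X^j-(\delta X^j)^2\bigr)$ and use
$\nabla\eta=\nabla^2f-A$. Since $\nabla(G(A))\in L^2(\mu)$, we may let $r\ra+\infty$, and we
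obtain
\begin{equation}\label{square}
\begin{split}
\int|\eta|^2d\mu\geq{}&\int\Tr\bigl(K(A)\nabla^2f\bigr)d\mu-2\int\sum_i\la_iG(\la_i)\,d\mu\\
&-\int\sum_{i,j,k}G[\la_i,\la_j]\,G[\la_j,\la_k]\,\Phi_{ijk}^2\,d\mu .
\end{split}
\end{equation}

We claim that the last term is absorbed by \eqref{low}. The divided difference of
$\la h(\la)$ at $(a,b)$ is $h(a)-b\,G[a,b]$, so that
\[
0\leq G[a,b]\leq h(a)/b .
\]
Moreover $K[a,b]=G[a,b]\,(h(a)+h(b))$. Using the symmetry of $\Phi_{ijk}$ in $i$ and $j$,
\[
\sum_{i,j,k}G[\la_i,\la_j]\,G[\la_j,\la_k]\,\Phi_{ijk}^2
\leq\sum_{i,j,k}\frac{G[\la_i,\la_j]\,h(\la_j)}{\la_k}\,\Phi_{ijk}^2
=\frac12\sum_{i,j,k}\frac{K[\la_i,\la_j]}{\la_k}\,\Phi_{ijk}^2 .
\]
Thus \eqref{low} and \eqref{square} give
\[
\int|\eta|^2d\mu\geq\int\sum_i\bigl[\kappa\la_i^2K(\la_i)-2\la_iG(\la_i)\bigr]d\mu
+\int\sum_{i,j,k}K(\la_i)\frac{\Phi_{ijk}^2}{\la_j\la_k}\,d\mu .
\]
Now let $h$ tend uniformly to $\min(1,\tau/\la)$, by mollifying the latter in the variable
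$\log\la$. This preserves both monotonicity conditions. As $A$ is bounded and
$q\in L^1(\mu)$, the limit is \eqref{keyeq}. \fin

\begin{theorem}\label{apA}
If $(\mu,\nu)$ is regular and $\nabla^2g\geq\kappa\,\Id$ with $0<\kappa\leq1$, then
$\kappa\int\|A-\Id\|_{HS}^2\,d\mu\leq\cD$.
\end{theorem}

\noindent{\bf Proof.} For $\tau=1/\kappa$, the bracket in \eqref{keyeq} equals
$\kappa(\la_i-1/\kappa)_+^2$. By \eqref{ident} and Lemma \ref{scalar},
\[
\cD\geq\int\sum_i\bigl[\kappa(\la_i-1/\kappa)_+^2+2\ell(\la_i)\bigr]d\mu
\geq\kappa\int\sum_i(\la_i-1)^2\,d\mu .
\]
\fin

\subsection{A priori estimates for log-concave targets}

The pair $(\mu,\nu)$ is still regular, but the estimates must now be independent of the
lower bound on $\nabla^2g$. In this subsection $C$ denotes universal constants, and
$E=\Ent(\nu)\leq\cD/2$. We may assume $E>0$, since otherwise $\nu=\gamma$ and Theorem
\ref{apA} applies.

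The plan is to increase the mass of a level set of $s$ in both marginals, and to compare
$T$ with a map onto a uniformly log-concave measure. The first lemma shows that the level
sets can be cut out at a bounded total cost.

\begin{lemma}\label{grad}
We have $\int|\nabla\log(s+4)|^2\,d\mu\leq3\cD$.
\end{lemma}

\noindent{\bf Proof.} Take $\kappa=0$ and $\tau=2$ in \eqref{keyeq}. Since
$(\la-2)_+\leq2\ell(\la)$, we get
$\int\cR_2\,d\mu\leq\int(|\eta|^2+4\ell(A))\,d\mu\leq2\cD$.

The function $s$ is locally Lipschitz, and $s\,\partial_ks=\sum_i(\la_i-4)_+\Phi_{iik}$.
By the Cauchy--Schwarz inequality and the bound $\la_i\leq s+4$, almost everywhere
\[
|\nabla s|^2\leq\sum_{i:\,\la_i>4}\ \sum_k\Phi_{iik}^2
\leq(s+4)^2\sum_{i:\,\la_i>4}\ \sum_k\frac{\Phi_{iik}^2}{\la_i^2}.
\]
To a pair $(i,k)$ in this sum, associate the ordered triple $(i,i,k)$ if $\la_k\leq\la_i$,
and $(k,i,i)$ otherwise. Distinct pairs give distinct triples, and the corresponding term
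of $\cR_2$ is at least $\frac34\Phi_{iik}^2/\la_i^2$. Hence
$|\nabla\log(s+4)|^2\leq\frac43\cR_2$. \fin

\begin{lemma}\label{local}
Let $\zeta:\R^d\ra[0,1]$ be locally Lipschitz, and set
\[
m=\int\zeta^2d\mu,\qquad
\cE(\zeta)=\int\Bigl(|\nabla\zeta|^2+\zeta^2\bigl(|\eta|^2+\ell(A)\bigr)\Bigr)d\mu .
\]
If $N\geq1$ and $Nm>E$, then the probability measure $\mu_\zeta=\zeta^2\mu/m$ satisfies
\begin{equation}\label{loc}
m\Bigl(\int s^{2/5}d\mu_\zeta\Bigr)^5
\leq C(1+E)\log^2(e+N)\Bigl(\frac{\cD}N+\cE(\zeta)+Em\Bigr).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We may assume $\cE(\zeta)<+\infty$ and then, by cut-off and
mollification, $\zeta\in C_c^\infty(\R^d)$. Put
\[
w=\frac{1+N\zeta^2}{1+Nm},\qquad\mu'=w\mu,\qquad\nu'=(w\circ T^{-1})\,\nu,\qquad
p=\frac{Nm}{1+Nm}.
\]
Then $\mu_\zeta\leq\mu'/p$, and $T$ is the optimal map from $\mu'$ to $\nu'$. Let
$\theta=1/(1+E)$, and let $\nu^\theta$ be the probability measure proportional to
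$e^{-(1-\theta)W}\gamma$. The Hessian of its potential is at least $\theta\,\Id$. The pairs
$(\mu',\nu)$ and $(\mu',\nu^\theta)$ are regular, because $\log w$ is smooth and constant
outside a compact set. Denote by $A'$ and $B$ the derivatives of their optimal maps.

\vskip 1mm
{\it Step 1: estimate of $B$.} We apply Lemma \ref{lem1} to $(\mu',\nu')$. Since
$\Ent(\nu')\geq0$ and $|\nabla w|^2/w\leq4N|\nabla\zeta|^2/(1+Nm)$,
\[
I(\mu')-2\Ent(\mu')\leq\int\bigl(|\eta-\nabla\log w|^2+2\ell(A)\bigr)w\,d\mu
\leq\frac{2\cD+8N\cE(\zeta)}{1+Nm}.
\]
By Lemma \ref{interp}, $\Ent(\nu^\theta)\leq E$. Theorem \ref{apA} for $(\mu',\nu^\theta)$,
with $\kappa=\theta$, then gives
\begin{equation}\label{B}
\begin{split}
m\int\|B-\Id\|_{HS}^2\,d\mu_\zeta&\leq\frac mp\,(1+E)\bigl(I(\mu')-2\Ent(\mu')+2E\bigr)\\
&\leq(1+E)\Bigl(\frac{3\cD}N+8\cE(\zeta)+2Em\Bigr).
\end{split}
\end{equation}

{\it Step 2: comparison of $A$ and $B$.} Let $M_1=(A')^{-1/2}A(A')^{-1/2}$,
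$M_2=B^{-1/2}A'B^{-1/2}$ and $\Lambda_i=2+2\ell(M_i)$. By Lemma \ref{scalar},
$M_i\leq\Lambda_i\Id$. Therefore
\[
A\leq\Lambda_1A'\leq\Lambda B,\qquad\Lambda=\Lambda_1\Lambda_2 .
\]
For $0\leq z\leq N$ we have $(1+z)\log(1+z)\leq z(1+\log(1+N))$, so that
\[
\Ent(\nu'|\nu)=\int w\log w\,d\mu\leq p\,\bigl(1+\log(1+N)\bigr).
\]
By Lemma \ref{interp} and the assumption $Nm>E$, we also have
$\Ent(\nu|\nu^\theta)\leq E/(1+E)\leq p$. Applying Lemma \ref{lem2} twice with the source
$\mu'$, and using $\mu_\zeta\leq\mu'/p$, we get
\begin{equation}\label{Lam}
\int\Lambda_1\,d\mu_\zeta\leq4+2\log(1+N),\qquad\int\Lambda_2\,d\mu_\zeta\leq4 .
\end{equation}

{\it Step 3: conclusion.} Arrange the eigenvalues $\la_i$ of $A$ and $\beta_i$ of $B$ in
decreasing order. By the min-max principle, $\la_i\leq\Lambda\beta_i$. Suppose that
$\la_i>4$. If $\beta_i\geq2$, then $\la_i\leq2\Lambda(\beta_i-1)$. If $\beta_i<2$, then
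$\la_i^2\leq2\Lambda\la_i\leq8\Lambda\,\ell(\la_i)$, because
$\ell(\la)\geq\la/2-1\geq\la/4$ for $\la\geq4$. Consequently
\[
s^2\leq8\Lambda_1^2\Lambda_2^2\bigl(\|B-\Id\|_{HS}^2+\ell(A)\bigr).
\]
H\"older's inequality with exponents $5/2$, $5/2$, $5$ yields
\[
\Bigl(\int s^{2/5}d\mu_\zeta\Bigr)^5\leq8\Bigl(\int\Lambda_1d\mu_\zeta\Bigr)^2
\Bigl(\int\Lambda_2\,d\mu_\zeta\Bigr)^2\int\bigl(\|B-\Id\|_{HS}^2+\ell(A)\bigr)d\mu_\zeta .
\]
It remains to insert \eqref{B}, \eqref{Lam} and $m\int\ell(A)\,d\mu_\zeta\leq\cE(\zeta)$. \fin

\begin{theorem}\label{apB}
For every regular pair, $\int\Psi_1(\|A-\Id\|_{HS})\,d\mu\leq C(1+E)\,\cD$.
\end{theorem}

\noindent{\bf Proof.} Fix $\omega\in C_c^\infty(]1/2,4[)$ with $0\leq\omega\leq1$ and
$\omega=1$ on $[1,2]$. For $k\geq1$, let $\zeta_k=\omega(2^{-k}s)$ and
$m_k=\int\zeta_k^2\,d\mu$. Each point belongs to at most four of the sets
$\{2^{k-1}\leq s\leq2^{k+2}\}$, and $|\nabla\zeta_k|\leq C|\nabla\log(s+4)|$. By
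\eqref{ident} and Lemma \ref{grad},
\[
\sum_k\cE(\zeta_k)\leq C\cD,\qquad\sum_km_k\leq4 .
\]
If $8^km_k\leq E$, then $4^km_k\leq2^{-k}\cD$. Otherwise we use \eqref{loc} with $N=8^k$;
its left hand side is at least $4^{k-1}m_k$. In both cases,
\[
\frac{4^k}{k^2}\,m_k\leq C(1+E)\bigl(2^{-k}\cD+\cE(\zeta_k)+Em_k\bigr).
\]
Since $\mu(2^k\leq s\leq2^{k+1})\leq m_k$, summation over $k$ gives
$\int_{\{s\geq2\}}\Psi_1(s)\,d\mu\leq C(1+E)\cD$. On $\{s<2\}$, we have
$\Psi_1(s)\leq2s\leq4\ell(A)$. Finally, \eqref{s} gives
$\Psi_1(\|A-\Id\|_{HS})\leq\Psi_1(s)+8\ell(A)$, and $\int\ell(A)\,d\mu\leq\cD/2$. \fin

\subsection{Extension to Sobolev spaces}\label{ext}

We now prove \eqref{main} and \eqref{end} in general. Suppose that
$I(\mu)+\Ent(\nu)<+\infty$ and that \eqref{conv} holds with $c\in[0,1]$.

\vskip 1mm
{\it Regularization.} For $n\geq2$, put $t=1/n$ and $\sigma^2=1-e^{-2t}$. Let
$\mu_n=\rho_n\,dx=e^{-f_n}dx$ be the law of $Y_t=e^{-t}Y+\sigma Z$, where $Y\sim\mu$ and
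$Z\sim\gamma$ are independent. Let $\nu_n=e^{-g_n}dx$ be obtained in the same way from the
measure $\nu^{1/n}$ of Lemma \ref{interp}. The formula
\[
\nabla^2f_n(x)=\sigma^{-2}\Id-\sigma^{-4}\,\textup{Cov}(e^{-t}Y\,|\,Y_t=x)
\]
shows that $\nabla^2f_n$ is bounded from above and $\mu_n$-integrable. Likewise
$\nabla^2g_n\leq\sigma^{-2}\Id$. The potential of $\nu^{1/n}$ is $\kappa_n$-uniformly convex,
with $\kappa_n=1-(1-\frac1n)c\in\,]0,1]$. By the convolution theorem
\cite[Theorem 4.3]{BL},
\[
\nabla^2g_n\geq(e^{-2t}/\kappa_n+\sigma^2)^{-1}\Id\geq\kappa_n\Id\geq(1-c)\,\Id .
\]
Entropy and Fisher information decrease along the Ornstein--Uhlenbeck flow. Hence
$I(\mu_n)\leq I(\mu)$ and, by Lemma \ref{interp}, $\Ent(\nu_n)\leq\Ent(\nu)$. In particular
$(\mu_n,\nu_n)$ is regular.

We have $\rho_n\ra\rho$ in $L^1$, and $\nu_n\ra\nu$ weakly by Lemma \ref{interp} and
Pinsker's inequality. Entropy is lower semicontinuous, so
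$\limsup_n\cD(\mu_n,\nu_n)\leq\cD$. Furthermore,
\[
4\int|\nabla\sqrt{\rho_n}|^2dx=I(\mu_n)+2d-\int|x|^2d\mu_n ,
\]
and the upper limit of the right hand side is at most $4\int|\nabla\sqrt\rho|^2dx$. It
follows that $\sqrt{\rho_n}\ra\sqrt\rho$ strongly in $W^{1,2}(\R^d)$.

\vskip 1mm
{\it Passage to the limit.} Let $T_n$ be the optimal map from $\mu_n$ to $\nu_n$, and
$A_n=\nabla T_n$. The second moments of the $\nu_n$ are bounded, since their entropies are.
Along a subsequence, $\sqrt{\rho_n}\,T_n$ therefore has a weak limit $U$ in $L^2(dx)$. By
the stability and uniqueness of optimal plans \cite[Theorems 5.20 and 9.4]{V},
$\int\psi T_n\,d\mu_n\ra\int\psi T\,d\mu$ for $\psi\in C_c^\infty(\R^d)$. Thus
$U=\sqrt\rho\,T$ on $\{\rho>0\}$. As $\nabla\sqrt\rho=0$ almost everywhere on $\{\rho=0\}$,
\begin{equation}\label{lim}
\begin{split}
\int\psi\,(A_n)_{ij}\,d\mu_n
&=-\int\sqrt{\rho_n}\,(T_n)_i\,
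\bigl(\sqrt{\rho_n}\,\partial_j\psi+2\psi\,\partial_j\sqrt{\rho_n}\bigr)dx\\
&\longrightarrow-\int T_i\,\partial_j(\psi\rho)\,dx .
\end{split}
\end{equation}

By Theorem \ref{apA} or Theorem \ref{apB}, the integrals
$\int\Psi_c(\|A_n-\Id\|_{HS})\,d\mu_n$ are bounded. As $\Psi_c$ is superlinear, the laws of
$(x,A_n(x))$ under $\mu_n$ are tight, with a uniformly integrable second coordinate. Take a
limit law along a subsequence, and let $A(x)$ be the conditional mean of its second
coordinate given the first. Then $\int\psi A_n\,d\mu_n\ra\int\psi A\,d\mu$, so \eqref{lim}
gives \eqref{sob}. The function $\Psi_c$ is convex and nondecreasing (Lemma \ref{scalar}).
By Jensen's inequality and lower semicontinuity,
\[
\int\Psi_c(\|A-\Id\|_{HS})\,d\mu\leq\limsup_n\int\Psi_c(\|A_n-\Id\|_{HS})\,d\mu_n .
\]
This proves \eqref{main} and \eqref{end}. \fin

\subsection{Optimality}

{\bf The constant in Theorem \ref{thA}.} On $\R$, take $\nu=N(0,(1-c)^{-1})$ and
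$\mu=N(0,\sigma^2)$. As $\sigma\ra0$, we have $(\varphi'')^2\sim(1-c)^{-1}\sigma^{-2}$ and
$\cD\sim\sigma^{-2}$. The ratio of the two sides of \eqref{main} tends to $1$. \fin

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thC} (i).} We define the target $\nu=e^{-g}dy$ on a
convex open set $\Omega\subset\R^2$, together with a function $b_0$, by the following
table. Here $t=y_1$.
\[
\begin{array}{c|c|c|c}
&\Omega&e^{-g}\hbox{ proportional to}&b_0(t)\\ \hline
c<1&\{y_1>0,\ |y_2|<1\}&y_1^2(1-y_2^2)^2e^{-|y|^2/2}&(1+t)^{3/2}e^{-t^2/4}\\[1mm]
c=1&\{|y_2|<y_1\}&(y_1^2-y_2^2)^2e^{-y_1}&(1+t)^2e^{-t/2}
\end{array}
\]
In both cases \eqref{conv} holds, and $(1+t)^j(1+|\nabla g|^2)\in L^1(\nu)$ for every $j$.
In particular $I(\nu)<+\infty$. Let $\omega$ be as in the proof of Theorem \ref{apB}. For
numbers $r_k\geq1$ to be chosen later, set
\[
u(t)=\frac1{1+t}+\sum_{k\geq1}2^{-k}\omega(t/r_k),\qquad b=\ee\,b_0\,u^{-1/2}.
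\]
Then $(1+t)^{-1}\leq u\leq2$ and $\int_0^\infty u(t)(1+t)^{-1}dt<+\infty$. For $j\leq3$ we
have $|u^{(j)}|\leq Cu$, and hence $|b^{(j)}|\leq C(1+t)^jb$. The constants in this proof
do not depend on the $r_k$.

Let $S$ be the gradient of $\frac12y_1^2+\frac12b(y_1)y_2^2$. Then
\[
\nabla S=\begin{pmatrix}1+\frac12b''y_2^2&b'y_2\\ b'y_2&b\end{pmatrix},\qquad
\det\nabla S=bJ,\qquad J=1+\Bigl(\frac{b''}2-\frac{(b')^2}b\Bigr)y_2^2 .
\]
Fix $\ee$ so small that $\frac12\leq J\leq2$ on $\overline\Omega$. Then $S$ is the gradient
of a strictly convex function on $\overline\Omega$, and it is proper because
$S_1=y_1+O(1)$. Let $\mu=e^{-f}dx$ be the image of $\nu$ under $S$. It has a finite second
moment, and the optimal map from $\mu$ to $\nu$ is $T=S^{-1}$. At the point $S(y)$,
\[
A=(\nabla S)^{-1},\qquad A_{11}=O(1),\qquad A_{12}=O((1+t)^2),\qquad
\frac1b\leq A_{22}\leq\frac Cb .
\]
We have $\nabla f(S)=A\,\nabla\bigl(g+\log(bJ)\bigr)$, where $\partial_1\log(bJ)=O(1+t)$ and
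$\partial_2\log(bJ)=O((1+t)^3b)$. Therefore
\[
|\nabla f(S)|\leq C(1+t)^3(1+|\nabla g|)+C\,|\partial_2g|/b .
\]
Integrating first in $y_2$, we find in both cases
\[
\int\frac{|\partial_2g|^2}{b^2}\,d\nu\leq C\int_0^\infty\frac{u(t)}{1+t}\,dt<+\infty .
\]
So $\nabla f\in L^2(\mu)$ on the open set $S(\Omega)$. The density of $\mu$ is continuous
on $\R^2$ and vanishes outside $S(\Omega)$. Its square root thus belongs to
$W^{1,2}(\R^2)$, and $I(\mu)<+\infty$.

For large $t$, we have $\|A-\Id\|_{HS}\geq1/(2b)$, and this tends to $+\infty$ uniformly in
the choice of the $r_k$. We may therefore choose $r_k$ so large that
$\Theta(\|A-\Id\|_{HS})\geq4^k\Psi_c(1/(2b))$ for $t\geq r_k$. If $c<1$, the density of $t$
under $\nu$ is proportional to $t^2e^{-t^2/2}$. If $c=1$, it is proportional to $t^5e^{-t}$,
and $\log(e+1/b)\leq Ct$ for $t\geq1$. In both cases, for every $k$,
\[
\int\Theta(\|A-\Id\|_{HS})\,d\mu\geq\frac{4^k}C\int_{r_k}^{2r_k}\frac{u(t)}t\,dt
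\geq\frac{2^k\log2}C .
\]
The integral is infinite. \fin

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thC} (ii).} Let $R$ be large; constants now depend only
on $c$. Let $l$ be the larger root of $cl\,(R-\frac{c-1}2l)=2\log R$, so that
$l\sim2R/(c-1)$, and let $J=[R,R+l]$. Define $W\in C^{1,1}(\R)$ by $W'=0$ on $]-\infty,R]$
and $W''=-c\,{\bf1}_J$, with $\nu=e^{-W}\gamma$ of mass $1$. Up to an additive constant,
\[
g(y)=\frac{y^2}2\ \ (y\leq R),\qquad g(y)=\frac{(y-cl)^2}2+2\log R\ \ (y\geq R+l).
\]
This function is concave on $J$ and is at least $R^2/2$ at both ends of $J$, hence on all
of $J$. Since $cl-(R+l)\sim R$, we get $p:=\nu([R,+\infty[)\sim R^{-2}$, and the density
of $\nu$ on $J$ is $O(e^{-R^2/2})$. As $|W'|\leq cl\,{\bf1}_{[R,+\infty[}$, both $I(\nu)$ and
$\int(W'')^2d\nu$ are bounded.

Take $\mu=(1-2p)\gamma+2p\,N(R,R^{-2})$. By convexity of the Fisher information,
$I(\mu)\leq4pR^2$, which is bounded. For $y\in J$, the $\nu$-mass of $[y,+\infty[$ is
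$p+o(p)$. Hence $T^{-1}(J)\subset[R-1/R,R+1/R]$, and on this interval the density of $\mu$
is at least $1/(CR)$. It follows that
\[
T'\geq\frac{e^{R^2/2}}{CR}\ \hbox{ on }T^{-1}(J),\qquad
\int_{T^{-1}(J)}T'\,d\mu\geq\frac l{CR}\geq\frac1{C'} .
\]
Since $\varphi''=T'-1$ and $\Theta(r)/r\ra+\infty$, we conclude that
$\int\Theta(|\varphi''|)\,d\mu\ra+\infty$ as $R\ra+\infty$. \fin

\section{Optimal transport maps on the Wiener space}

We use the model $X=\R^{\mathbb N}$, with the product Gaussian measure $\gamma$ and the
Cameron--Martin space $H=\ell^2$. Let $\pi_n$ be the projection on the first $n$
coordinates, and let $\D_k^2(X)$ be the Gaussian Sobolev spaces with $k$ derivatives in
$L^2$. Feyel and \"Ust\"unel \cite{FU1} proved that, if $\mu=e^{-V}\gamma$ and
$\nu=e^{-W}\gamma$ have finite entropy, then the transport problem with cost $|x-y|_H^2$
has a unique optimal plan. It is induced by a map $T(x)=x+\xi(x)$ with $\xi\in L^2(\mu;H)$.

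Suppose that $e^{-V/2}\in\D_1^2(X)$, and put $\beta_j=x_j+\partial_jV\in L^2(\mu)$. As in
\eqref{sob}, the Sobolev derivative $\nabla\xi$ is defined by the relations
\begin{equation}\label{sobW}
\int\psi\,(\nabla\xi)_{ij}\,d\mu=\int\xi_i\,(\psi\beta_j-\partial_j\psi)\,d\mu
\end{equation}
for all smooth cylindrical $\psi$ which are bounded together with their derivatives.

\begin{theorem}\label{thW}
Suppose that $e^{-V/2}\in\D_1^2(X)$, that $\Ent(\nu)<+\infty$, and that for some
$c\in[0,1]$ all the images $\nu_n$ of $\nu$ under $\pi_n$ satisfy \eqref{conv}. Then
$\nabla\xi$ exists and takes values in the symmetric Hilbert--Schmidt operators on $H$.
With $\nabla\xi$ in place of $\nabla^2\varphi$, inequality \eqref{main} holds if $c<1$, and
\eqref{end} holds if $c=1$. If $c<1$ and $e^{-V}\geq\delta>0$, then $\xi=\nabla\varphi$ with
$\varphi\in\D_2^2(X)$.
\end{theorem}

\noindent{\bf Proof.} Let $\mu_n$ be the image of $\mu$ under $\pi_n$. We have
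$I(\mu_n)\leq I(\mu)$, $\Ent(\mu_n)\ra\Ent(\mu)$ and $\Ent(\nu_n)\leq\Ent(\nu)$, so that
$\limsup_n\cD(\mu_n,\nu_n)\leq\cD$. Let $x+\nabla\varphi_n(x)$ be the optimal map from
$\mu_n$ to $\nu_n$, and put $\xi_n=\nabla\varphi_n\circ\pi_n$. Projecting the optimal plan
shows that $\|\xi_n\|_{L^2(\mu;H)}\leq\|\xi\|_{L^2(\mu;H)}$.

Consider the law of $(x,x+\xi_n(x))$ under $\mu$. Its second marginal agrees with $\nu$ on
the first $n$ coordinates. These laws are therefore tight, and every limit point is a
coupling of $\mu$ and $\nu$. The cost is lower semicontinuous, so the limit point is the
optimal plan. Together with the $L^2$ bound, this gives $\xi_n\ra\xi$ weakly in
$L^2(\mu;H)$.

For $j\leq n$, the conditional expectation of $\beta_j$ given $\pi_n$ under $\mu$ is
$\partial_jf_n\circ\pi_n$, where $\mu_n=e^{-f_n}dx$. Hence, for fixed $\psi,i,j$ and large
$n$, \eqref{sob} and a cut-off give \eqref{sobW} for $\xi_n$, with
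$\nabla\xi_n=\nabla^2\varphi_n\circ\pi_n$. By Theorems \ref{thA} and \ref{thB},
$\nabla\xi_n$ is bounded in $L^{3/2}(\mu;H\otimes H)$. A weak limit point satisfies
\eqref{sobW} for $\xi$, and the inequalities pass to the limit by convexity of $\Psi_c$.

Finally, let $c<1$ and $e^{-V}\geq\delta$. This lower bound is inherited by $\mu_n$ and by
its regularizations in subsection \ref{ext}. After centering, the smooth potentials
constructed there are thus bounded in $\D_2^2$, uniformly in $n$, by Theorem \ref{apA} and
the Gaussian Poincar\'e inequality. The same bound holds for their limits
$\varphi_n\circ\pi_n$. A weak limit point $\varphi\in\D_2^2(X)$ of this sequence satisfies
$\nabla\varphi=\xi$. \fin

\vskip 2mm
\noindent{\bf Remark.} The hypothesis on the $\nu_n$ holds when $W\in\D_2^2(X)$ and
$\nabla^2W\geq-c\,\Id$, by the Pr\'ekopa theorem on the Wiener space \cite{FU0}. In
\cite[Theorem 3.5]{FN}, the conclusion $\varphi\in\D_2^2(X)$ for the optimal map requires
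in addition upper bounds on both densities, and two Sobolev derivatives for the
log-density of every $\nu_n$. Theorem \ref{thW} removes these assumptions. We do not
address here the Monge--Amp\`ere equation on $X$.

\section{Appendix}

\begin{lemma}\label{scalar}
For $\la>0$ and $0<\kappa\leq1$,
\[
\la\leq2+2\ell(\la),\qquad\kappa(\la-1)^2\leq\kappa(\la-1/\kappa)_+^2+2\ell(\la).
\]
The function $\Psi_1$ is convex and nondecreasing on $[0,+\infty[$.
\end{lemma}

\noindent{\bf Proof.} The first inequality is $2\log\la\leq\la$. In the second, the right
hand side minus the left hand side vanishes at $\la=1$. Half of its derivative equals
$(\la-1)(1/\la-\kappa)$ for $\la\leq1/\kappa$, and $\kappa-1/\la$ for $\la\geq1/\kappa$. The
minimum is therefore attained at $\la=1$. Finally, with $v=\log(e+r)\geq1$ and
$z=r/((e+r)v)$,
\[
\Psi_1''(r)=2v^{-2}\bigl(1-4z+(3+v)z^2\bigr)\geq2v^{-2}(1-2z)^2,
\]
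and $\Psi_1'(0)=0$. \fin

\begin{lemma}\label{interp}
Let $\nu=e^{-W}\gamma$ have finite entropy. For $0<\theta<1$, let $\nu^\theta$ be the
probability measure $Z^{-1}e^{-(1-\theta)W}\gamma$. Then
\[
\Ent(\nu|\nu^\theta)\leq\theta\,\Ent(\nu),\qquad\Ent(\nu^\theta)\leq\Ent(\nu).
\]
\end{lemma}

\noindent{\bf Proof.} By Jensen's inequality, $Z\leq1$. We have
$\Ent(\nu|\nu^\theta)=\theta\,\Ent(\nu)+\log Z$, which gives the first inequality and also
$-\log Z\leq\theta\,\Ent(\nu)$. The second then follows from the identity
$(1-\theta)\Ent(\nu^\theta|\nu)+\theta\,\Ent(\nu^\theta)=-\log Z$. \fin

\end{document}
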